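\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{itheorem}{Theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\II}{\mathbb{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\mprod}{\mathbin{\square}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Division in Boardman--Vogt tensor products]
{Division in Boardman--Vogt tensor products:\\
a short proof of the Bremner--Dotsenko theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

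\keywords{absolutely free operad, Boardman--Vogt tensor product,
interchange law, minimal resolution, free monoid}

\begin{abstract}
Bremner and Dotsenko found the minimal resolution of the augmentation module
over a Boardman--Vogt tensor product of absolutely free operads. We derive
their theorem from one elementary lemma, which tells which generators can be
factored out of a given operation. The lemma splits the resolution into
augmented chain complexes of simplices, one for each operation. The proof needs
neither a geometric model nor the general theory of minimal resolutions, and it
works over any commutative ring.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Interchange law}

Given two operations $x$ and $y$ and a rectangular array of arguments of the
appropriate size, one can apply $y$ to every row and then $x$ to the results,
or apply $x$ to every column and then $y$ to the results. The operations
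\emph{interchange} if the two answers always agree. In the binary case this
reads
\[
x\big(y(v_{11},v_{12}),y(v_{21},v_{22})\big)=
y\big(x(v_{11},v_{21}),x(v_{12},v_{22})\big).
\]
The tensor product of Boardman and Vogt \cite{BV} imposes this law between
operations taken from different operads. Its consequences can be hard to
foresee: for two associative operations, Kock \cite{Kock} showed that it forces
some arguments to commute. Bremner and Dotsenko \cite{BD} determined what
happens when the factors are \emph{absolutely free}, so that their generators
have neither symmetries nor relations.

\subsection*{Combinatorics of interchange}

On both sides of the identity above, one reaches the variable $v_{ij}$ by
passing through the $i$-th input of $x$ and the $j$-th input of~$y$. Only the
order of the two steps differs. So let us record the inputs on the way to a
variable, in a separate word for each tensor factor. We call this tuple of
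words the \emph{address} of the variable; it is unaffected by interchange. The
observation on which this paper rests is that a generator can be brought to the
outermost position of an expression precisely when every address starts with
one of its inputs.

Bookkeeping of this kind is not new. It underlies the representation of medial
groupoids by commuting automorphisms due to Je\v zek and Kepka \cite{JK}, the
description of dyadic boxes by tuples of words in Brin's higher dimensional
Thompson groups \cite{Brin}, and the labelling of edges in the shuffles of
trees studied by Hoffbeck and Moerdijk \cite{HM}. The simultaneous extraction
of all available generators has an analogue in the maximal elementary
expansions used for Thompson-like groups, see \cite[\S3]{MMN}.

\subsection*{Homological methods}

The theorem we reprove is \cite[Th.~3.5]{BD}. In it, $\kk$ is the ground ring,
which may be any commutative ring, and $\mprod$ is the matrix product of
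symmetric collections.

\begin{itheorem}[Th.~\ref{th:main}]
Let $\calP=\calT(\calX_1)\otimes\cdots\otimes\calT(\calX_d)$ be the
Boardman--Vogt tensor product of reduced connected absolutely free set operads.
The augmentation module $\II$ has a minimal resolution by free right
$\kk\calP$-modules of the form
\[
\big((\II\oplus\kk\calX_1)\mprod\cdots\mprod(\II\oplus\kk\calX_d)\big)
\circ\kk\calP,
\]
with each $\II$ in homological degree $0$ and each $\kk\calX_i$ in homological
degree $1$.
\end{itheorem}

The original proof is indirect. It introduces the cut operad of labelled
subdivisions of the $d$-cube, and builds a resolution over that operad from
subdivisions with black and white cuts. It then uses the general theory of
minimal resolutions to extract a presentation of the cut operad, identifies
that operad with $\calP$, and transfers the resolution. Special cases of the
accompanying results have since been treated by other means. Bagherzadeh and
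Bremner \cite{BB} obtain the geometric model for two binary operations. Au,
Bagherzadeh and Bremner \cite{ABB} count the subdivisions combinatorially when
each factor has a single generator and all the arities agree. We know of no
other proof of the theorem itself.

We keep the differential of \cite{BD}, written algebraically, but work in
$\calP$ from the start. The observation above shows that the complex is a
direct sum, over all operations $t$, of the augmented chain complex of the
simplex whose vertices are the generators that can be factored out of~$t$.
Exactness is then evident. This last step follows a pattern familiar for
monoids, which goes back to Cartier and Foata \cite{CF}; see Albenque and
Nadeau \cite{AN} for a homological version.

\subsection*{Organisation of the paper}

Section~\ref{sec:recoll} spells out the objects that appear in the theorem.
Section~\ref{sec:model} introduces addresses and proves the division lemma.
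Section~\ref{sec:proof} deduces the theorem, and then recovers the freeness of
the symmetric group actions, the functional equation and the geometric model
of \cite{BD}. Section~\ref{sec:conclusion} comments on the hypotheses.

\section{Recollections}\label{sec:recoll}

Only basic definitions concerning operads are needed; they can be found in
\cite{LV}. A symmetric collection is a contravariant functor on nonempty finite
sets and bijections. We think of an element of its component indexed by $V$ as
an expression in which each variable $v\in V$ occurs once. The unit collection
$\II$ is $\kk$ on one-element sets and zero on all others.

For a nonempty finite set $L$, let $\calF_L(V)$ be the set of bijections
$V\to L$. Thus $\calF_L$ is the free collection on one operation with inputs
indexed by $L$. The hypothesis of the theorem says that the $\calX_i$ are
concentrated in arities at least two and that the symmetric groups act on them
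freely. Choosing a set $G_i$ of orbit representatives, we can therefore write
\[
\calX_i=\bigsqcup_{x\in G_i}\calF_{L_x},\qquad |L_x|\ge2,
\]
with all the sets $L_x$ pairwise disjoint. We call $x\in G_i$ a
\emph{generator} and the elements of $L_x$ its \emph{letters}, and we say that
$x$ and its letters have \emph{colour}~$i$.

\subsection{Composition and free right modules}\label{sec:free}

Let $\calP$ be a reduced connected set operad. An element of
$(\calF_L\circ\calP)(V)$ is a family $(t_a)_{a\in L}$ of elements of $\calP$
whose sets of variables partition $V$. All families below are of this kind. The
free right $\kk\calP$-module $\kk\calF_L\circ\kk\calP$ on a generator $e$ thus
has a basis of formal expressions $e(t_a)_{a\in L}$, on which $\calP$ acts by
substitution for the variables.

A complex of direct sums of such modules is \emph{minimal} if its differential
vanishes after applying $-\circ_{\kk\calP}\II$. This functor sets to zero the
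basis elements in which some $t_a$ is not a variable.

\subsection{Matrix product}

The matrix product \cite{DH}, also called the arithmetic product \cite{MM}, is
\[
(\calX\mprod\calY)(V)=\bigoplus_{(\pi,\tau)}\calX(\pi)\otimes\calY(\tau),
\]
where $\pi$ and $\tau$ are partitions of $V$ such that each block of $\pi$
meets each block of $\tau$ in exactly one element. Such a pair, with the blocks
labelled bijectively by $L$ and by $L'$ respectively, is the same thing as a
bijection $V\to L\times L'$. Hence
$\kk\calF_L\mprod\kk\calF_{L'}=\kk\calF_{L\times L'}$.

\begin{definition}
A \emph{grid} is a set $S$ of generators of pairwise different colours. We put
$L_S=\prod_{x\in S}L_x$; in particular, $L_\varnothing$ has one element.
\end{definition}

Since $\mprod$ distributes over direct sums, we obtain
\begin{equation}\label{eq:H}
\calH:=(\II\oplus\kk\calX_1)\mprod\cdots\mprod(\II\oplus\kk\calX_d)
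=\bigoplus_{\text{grids }S}\kk\calF_{L_S}.
\end{equation}
The summand indexed by $S$ has homological degree $|S|$. We denote its
generator by~$e_S$.

\subsection{Boardman--Vogt tensor product}

From now on, $\calP=\calT(\calX_1)\otimes\cdots\otimes\calT(\calX_d)$. This is
the quotient of the coproduct of the $\calT(\calX_i)$ in which operations from
different factors are made to interchange. To say that $p$ and $q$ interchange
is to say that $p$ is a homomorphism for $q$, so the operations that
interchange with a given one form a suboperad. As the condition is symmetric in
$p$ and $q$, it is enough to impose it on generators.

Consequently, $\calP(V)$ consists of the terms built from generators in which
each $v\in V$ occurs once, modulo the congruence generated by
\begin{equation}\label{eq:IC}
x\big(y(t_{ab})_{b\in L_y}\big)_{a\in L_x}
=y\big(x(t_{ab})_{a\in L_x}\big)_{b\in L_y}
\end{equation}
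for generators $x$ and $y$ of different colours.

For a grid $S$, let $\mu_S\in\calP(L_S)$ be the operation obtained by composing
the members of $S$ in full layers, one layer for each member. Thus
$\mu_\varnothing=\id$, $\mu_{\{x\}}=x$, and \eqref{eq:IC} gives two expressions
for $\mu_{\{x,y\}}$. By \eqref{eq:IC} adjacent layers can be swapped, so their
order is immaterial. Placing a given $x\in S$ in the outermost or in the
innermost layer, we get
\begin{equation}\label{eq:layers}
\mu_S(t_\alpha)_{\alpha}
=x\big(\mu_{S\setminus x}(t_{a\beta})_{\beta}\big)_{a}
=\mu_{S\setminus x}\big(x(t_{a\beta})_{a}\big)_{\beta},
\end{equation}
where $\alpha\in L_S$ is written as $a\beta$ with $a\in L_x$ and
$\beta\in L_{S\setminus x}$.

\section{A combinatorial model for interchange}\label{sec:model}

We first define the invariant, and then show that it controls all
factorisations through the operations $\mu_S$.

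\subsection{Addresses}

Let $M=M_1\times\cdots\times M_d$, where $M_i$ is the free monoid on the
letters of colour~$i$. Letters of different colours commute in $M$, and we
regard each $L_S$ as a subset of~$M$.

\begin{definition}
The \emph{address} $w_t(v)\in M$ of a variable $v$ in a term $t$ is defined
recursively. If $t=v$, then $w_t(v)=1$. If $t=x(t_a)_{a\in L_x}$ and $v$ occurs
in $t_a$, then $w_t(v)=a\,w_{t_a}(v)$.
\end{definition}

The two sides of \eqref{eq:IC} give the same addresses because $ab=ba$.
Therefore the map $w_t\colon V\to M$ depends only on the element
$t\in\calP(V)$. If $t=\mu_S(t_\alpha)_\alpha$ and $v$ occurs in $t_\alpha$,
then
\begin{equation}\label{eq:address}
w_t(v)=\alpha\,w_{t_\alpha}(v).
\end{equation}
Here $\alpha$ consists of the first letters of $w_t(v)$ in the colours of $S$,
and $w_{t_\alpha}(v)$ is what remains when they are erased. Hence
\begin{equation}\label{eq:recover}
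\text{$S$ and $w_t$ determine the variables of each $t_\alpha$ and the map
$w_{t_\alpha}$.}
\end{equation}

\begin{definition}
For $t\in\calP(V)$, let $D(t)$ be the set of generators $x$ such that, for
every $v\in V$, the component of $w_t(v)$ in the colour of $x$ begins with a
letter of~$x$.
\end{definition}

The set $D(t)$ is a grid, because $V$ is nonempty and a word has at most one
first letter. It is empty if $t$ is a variable. Otherwise it contains the
outermost generator of any term representing~$t$.

\begin{example}
Let $x$ and $y$ be binary generators of colours $1$ and $2$, with letters
$a_1,a_2$ and $b_1,b_2$. In $t=x\big(y(v_1,v_2),y(v_3,x(v_4,v_5))\big)$ the
addresses are
\[
(a_1,b_1),\quad(a_1,b_2),\quad(a_2,b_1),\quad(a_2a_1,b_2),\quad(a_2a_2,b_2).
\]
So $D(t)=\{x,y\}$, and indeed $t=y\big(x(v_1,v_3),x(v_2,x(v_4,v_5))\big)$.
\end{example}

\subsection{The division lemma}

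\begin{lemma}\label{lm:division}
Let $t\in\calP(V)$, and let $S$ be a grid.
\begin{enumerate}
\item[(i)] One can write $t=\mu_S(t_\alpha)_{\alpha\in L_S}$ if and only if
$S\subseteq D(t)$.
\item[(ii)] The map $w_t$ determines $t$, and the family $(t_\alpha)$ in
\textup{(i)} is unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition is necessary by \eqref{eq:address}. We prove that it is
sufficient by induction on $|V|$. If $t$ is a variable, then $S=\varnothing$
and there is nothing to prove. Otherwise write $t=y(u_b)_{b\in L_y}$ and put
$R=S\setminus\{y\}$. The grid $D(t)$ contains both $R$ and $y$, so no member of
$R$ has the colour of~$y$. Addresses in $u_b$ differ from those in $t$ only in
that colour, so $R\subseteq D(u_b)$ for all~$b$. By induction,
$u_b=\mu_R(u_{b\beta})_{\beta\in L_R}$, and \eqref{eq:layers} gives
\[
t=\mu_{R\cup\{y\}}(u_{b\beta})_{b\beta}
=\mu_R\big(y(u_{b\beta})_b\big)_\beta .
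\]
Since $S$ is either $R\cup\{y\}$ or $R$, one of these is the required
expression.

(ii) Suppose that $t,t'\in\calP(V)$ and $w_t=w_{t'}$. We show that $t=t'$ by
induction on $|V|$, the case $|V|=1$ being trivial. Write $t=x(t_a)_a$. Then
$x\in D(t)=D(t')$, so $t'=x(t'_a)_a$ by (i). By \eqref{eq:recover}, $t_a$ and
$t'_a$ have the same variables with the same addresses, so they are equal by
induction. Thus $t=t'$. Uniqueness of the family $(t_\alpha)$ now follows from
\eqref{eq:recover}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The resolution as a sum of simplices}

\begin{theorem}[Bremner and Dotsenko]\label{th:main}
Over any commutative ring $\kk$, the free right $\kk\calP$-module
\[
\calK=\big((\II\oplus\kk\calX_1)\mprod\cdots\mprod(\II\oplus\kk\calX_d)\big)
\circ\kk\calP,
\]
with each $\II$ in degree $0$ and each $\kk\calX_i$ in degree $1$, carries a
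differential that makes it a minimal resolution of the augmentation
module~$\II$.
\end{theorem}

\begin{proof}
By \eqref{eq:H} and \S\ref{sec:free}, the expressions
$e_S(t_\alpha)_{\alpha\in L_S}$ form a basis of $\calK$, and
$\calK_0=\kk\calP$. For $x\in S$, let $n(x,S)$ be the number of members of $S$
whose colour is smaller than that of~$x$. In the notation of
\eqref{eq:layers}, put
\begin{equation}\label{eq:diff}
\partial\,e_S(t_\alpha)_\alpha=
\sum_{x\in S}(-1)^{n(x,S)}\,
e_{S\setminus x}\big(x(t_{a\beta})_a\big)_\beta .
\end{equation}
This map commutes with renaming variables and with substituting for them, so it
is a morphism of right modules. It satisfies the minimality condition, since
the arguments $x(t_{a\beta})_a$ are not variables.

Label the basis element $e_S(t_\alpha)_\alpha$ by the pair $[S,t]$, where
$t=\mu_S(t_\alpha)_\alpha$. By Lemma~\ref{lm:division}, this is a bijection
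between the basis of $\calK(V)$ and the pairs with $t\in\calP(V)$ and
$S\subseteq D(t)$. By \eqref{eq:layers}, formula \eqref{eq:diff} becomes
\[
\partial[S,t]=\sum_{x\in S}(-1)^{n(x,S)}\,[S\setminus x,t].
\]
For fixed $t$, this is the augmented chain complex of the simplex with vertex
set $D(t)$, with the empty face in degree $0$. In other words,
\[
\calK(V)\cong\bigoplus_{t\in\calP(V)}\ \bigotimes_{x\in D(t)}
\big(\kk\xrightarrow{\ \id\ }\kk\big),
\]
each factor being placed in degrees $1$ and $0$. In particular,
$\partial^2=0$. If $t$ is not a variable, then $D(t)\ne\varnothing$ and its
summand is contractible. If $t$ is a variable, its summand is $\kk$ in
degree~$0$. Hence the augmentation $\calK_0=\kk\calP\to\II$ induces a
quasi-isomorphism $\calK\to\II$.
\end{proof}

\subsection{Symmetries, enumeration and the geometric model}

The proof of the theorem is complete. We now show how the remaining results of
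\cite[\S3]{BD} follow.

\begin{corollary}
The group $S_n$ acts freely on $\calP(n)$. If all the sets $\calX_i(n)$ are
finite, the series $f(z)=\sum_{n\ge1}|\calP(n)|\,z^n/n!$ satisfies
\[
\sum_{\text{\rm grids }S}(-1)^{|S|}f(z)^{|L_S|}=z .
\]
\end{corollary}

\begin{proof}
The map $w_t$ is injective. Indeed, in $t=x(t_a)_a$, variables from different
$t_a$ have different first letters in the colour of $x$, and variables from the
same $t_a$ have different addresses by induction. A permutation that fixes $t$
preserves $w_t$, so it is the identity. For the equation, take
$\kk=\mathbb{Q}$ and compare the Euler characteristics of $\calK$ and~$\II$.
\end{proof}

To describe the geometric model, order each set $L_x$ and draw every term in
the cube $[0,1]^d$. The picture of a variable is the whole cube, marked with
that variable. For $x(t_a)_a$ with $x$ of colour $i$, cut the cube orthogonally
to the $i$-th axis into $|L_x|$ equal slabs, label these cuts by $x$, and fill
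the slabs with the rescaled pictures of the~$t_a$. Labels are disregarded at
points where cuts meet. These pictures form the \emph{cut operad} of \cite{BD}.
The two sides of \eqref{eq:IC} have the same picture, so $\calP$ maps onto the
cut operad.

\begin{corollary}
The map from $\calP$ to the cut operad is an isomorphism.
\end{corollary}

\begin{proof}
We must recover $t$ from its picture. First let $d=1$, with $t$ not a variable.
The subterms containing the leftmost variable occupy segments
$[0,r_0]\subset\cdots\subset[0,r_k]=[0,1]$, where $r_0$ is the leftmost cut. If
$r_j<1$, the label $x$ at $r_j$ is the outermost generator of the next of these
subterms, and $r_{j+1}=|L_x|\,r_j$. In this way we arrive at the outermost
generator of $t$, and we then repeat the procedure in each of its slabs.

For general $d$, fix a variable $v$ and a colour $i$. Take a line through the
box of $v$, parallel to the $i$-th axis, whose other coordinates are
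irrational. On this line we see the one-dimensional picture of a term $s$ in
the generators of colour $i$, and addresses in $s$ are the $i$-th components of
the addresses in~$t$. This follows by induction on the term $t=x(t_a)_a$: if
$x$ has colour $i$, the line crosses all the slabs and $s=x(s_a)_a$; otherwise
it stays in one slab and $s=s_a$ for that slab. By the case $d=1$, the picture
determines $s$, and hence the $i$-th component of $w_t(v)$. So it determines
$w_t$, and Lemma~\ref{lm:division}(ii) applies.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The argument shows the role of each hypothesis. The absence of symmetries lets
us name the inputs of a generator. The absence of relations in the factors
makes addresses well defined in a product of free monoids. The absence of
constants guarantees that every operation has at least one address, so that
$D(t)$ is a grid.

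Connectedness, on the other hand, can be dropped. Allow unary generators, and
let the augmentation send every generator to zero. Then Lemma~\ref{lm:division}
and Theorem~\ref{th:main} hold with the same proofs, provided that both
inductions in the lemma are run on the total length of all addresses instead
of~$|V|$. When all generators are unary, $\calP$ is the monoid $M$, and $\calK$
is the tensor product of the usual two-term resolutions over the free
algebras~$\kk M_i$.

Our proof uses freeness of every factor. It therefore does not decide the
conjecture at the end of \cite{BD}, in which one factor is allowed to have
relations.

\end{document}
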